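# Free paths in polycrystals without Ratner's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof and Strömbergsson found the limiting joint law of the free path length and the impact parameter for the Lorentz gas in a polycrystal. Their proof rests on Ratner's measure classification and Shah's equidistribution theorem. We give a complete proof, in every dimension and under the same hypotheses, that uses only the Howe–Moore theorem and textbook ergodic theory.

## 1. Introduction

### 1.1 The theorem

Let $d\ge2$ and $G=\mathrm{SL}(d,\mathbb R)$. Vectors are rows, $y_\perp\in\mathbb R^{d-1}$ denotes the last $d-1$ coordinates of $y$, and $B$ is the open unit ball in $\mathbb R^{d-1}$.

The *grains* $\mathcal G_i\subset\mathbb R^d$ are disjoint convex open sets, only finitely many of which meet any bounded set. Fix $x,q,\omega_i\in\mathbb R^d$ and matrices $M_i\in G$ that are *pairwise incommensurable*: no $M_iM_j^{-1}$ with $i\ne j$ is a scalar multiple of a rational matrix. Put $\epsilon=r^{(d-1)/d}$. The scatterers are the open balls of radius $r$ centred at the points of
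$$\bigcup_i\ \mathcal G_i\cap\bigl(x+\epsilon(\mathbb Z^d+\omega_i)M_i\bigr).$$

A particle with velocity $v\in S^{d-1}$ starts at $x_r(v)=x+\epsilon q+r\beta(v)$, where $\beta:S^{d-1}\to\mathbb R^d$ is continuous. Let $\tau_1$ be its first collision time and $w_1$ the outward unit normal at the point of impact. Fix $K:S^{d-1}\to\mathrm{SO}(d)$, smooth off one point, with $vK(v)=e_1$. Set
$$\zeta(v)=(\beta(v)K(v))_\perp,\qquad \alpha_i=\omega_i-qM_i^{-1}.$$
We consider two cases.

* **(A) Generic start.** $\alpha_i\notin\mathbb Q^d$ for all $i$.
* **(B) Start at a scatterer.** For some $j$ we have $x\in\mathcal G_j$ and $\alpha_j\in\mathbb Z^d$, while $\alpha_i\notin\mathbb Q^d$ for $i\neq j$. Each ray $\beta(v)+\mathbb R_{\ge0}v$ misses the open unit ball.

Let $X$ and $Y$ be the spaces of lattices and of affine lattices of covolume one, with invariant probability measures $\mu_X$ and $\mu_Y$. The *first point* of a discrete set is its point in $(0,\infty)\times B$ with least first coordinate. Define
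$$D(\xi)=\mu_Y\{\mathcal L:\ \mathcal L\text{ misses }(0,\xi)\times B\},$$
$$\Phi(\xi,w)=\mu_X\{L:\ L-(0,w)\text{ misses }(0,\xi)\times B\}.$$
Let $\Phi_0(\xi,w,\zeta)$ be the density at $(\xi,w)$ of the first point of $L-(0,\zeta)$, where $L$ has law $\mu_X$. These are the single-crystal kernels of [1]; see the end of §4.

Let $(\ell_k^-,\ell_k^+)$, $k=1,2,\dots$, be the successive time intervals that the ray $x+tv$, $t>0$, spends in grains, and let $\ell_k$ be their lengths. For $\ell_k^-\le\xi<\ell_k^+$ put
$$\Psi(v,\xi,w)=\begin{cases}
D(\ell_1)\cdots D(\ell_{k-1})\,\Phi(\xi-\ell_k^-,w)&\text{in case (A)},\\
\Phi_0(\xi,w,\zeta(v))&\text{in case (B), }k=1,\\
\Phi(\ell_1,\zeta(v))\,D(\ell_2)\cdots D(\ell_{k-1})\,\Phi(\xi-\ell_k^-,w)&\text{in case (B), }k\ge2.
\end{cases}$$
For all other $\xi$ put $\Psi=0$.

**Theorem 1** ([1, Theorems 3 and 4]). *Assume (A) or (B). Let $\lambda$ be an absolutely continuous probability measure on $S^{d-1}$. Let $\mathfrak U$ be a subset of the hemisphere $\{y\in S^{d-1}:y_1>0\}$ with boundary of measure zero, and let $0\le\xi_0<\xi_1<\infty$. Then*
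$$\lim_{r\to0}\lambda\{v:\ \tau_1\in[\xi_0,\xi_1),\ -w_1K(v)\in\mathfrak U\}
=\int_{S^{d-1}}\int_{\xi_0}^{\xi_1}\int_{\mathfrak U_\perp}\Psi(v,\xi,w)\,dw\,d\xi\,d\lambda(v).$$

The free path laws [1, Theorems 1 and 2] and the point process limits [1, Theorems 5 and 6] are also obtained in §4. Convergence of the full dynamics to the generalized Boltzmann equation is explicitly left unproved in [1], and is not claimed here.

### 1.2 Previous proofs

The difficulty is to show that the rescaled lattices of different grains become independent and Haar distributed. This is Theorem 2 below. In [1] it is taken from [2, Theorem 10]. The proof there combines Ratner's theorems [4], Shah's theorem [5] (which uses the linearization method of [6]), and a computation of orbit closures. The passage to collisions follows [3]. Later work on unions of lattices [7] and on pairs of horocycles [8] also relies on Ratner's theory.

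Special cases have effective proofs that avoid Ratner's theorems. Strömbergsson [9] treats one affine lattice for $d=2$, and Kim [10] treats one affine lattice for all $d$. Lindenstrauss, Mohammadi and Wang [11] treat two $\mathrm{SL}_2$ factors, and Lindenstrauss, Mohammadi and Yang [12] sketch the case of more $\mathrm{SL}_2$ factors. These arguments give rates and are much longer. They do not cover several affine lattices in general dimension. I know of no earlier proof of Theorem 1 that avoids measure classification.

### 1.3 What is new

The statements are known; the contribution is the proof. It uses no measure classification, entropy, orbit closures or analysis of intermediate subgroups. It gives no rate of convergence.

The new step is Proposition 6. The arithmetic hypotheses serve only to show that a certain orbit has infinite volume. On that orbit the initial density can be given an arbitrarily small $L^2$ norm without changing the limit measure. Cauchy–Schwarz then produces close pairs of typical points with the *same* first lattice. Shearing these pairs gives one extra invariant direction, which by induction is enough.

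The other ideas are classical, and we prove the cases we need:

* Lemma 3 is the simplest case of the Dani–Margulis covering argument [6].
* Lemma 4 uses Mautner's trick, and Lemma 5 is a disjointness argument in the style of Furstenberg [13].
* The shearing in §3.3 is Ratner's [14].
* The pattern "instability of the diagonal, then drift inside fibres" appears in Benoist–Quint [15].
* Section 4 uses Margulis's thickening and the rescaling of [3].

### 1.4 Tools

We use standard measure theory, basic facts about ergodicity and weak mixing, and the following three results.

**Howe–Moore** [16]. In a unitary representation of $G$ with no nonzero invariant vector, all matrix coefficients vanish at infinity.

**The ergodic theorem** [17, Ch. 6]. Let $\mathbb R^k$ act continuously on a manifold, preserving a probability measure $\nu$. For $\nu$-almost every $z$, the orbit averages over $[0,R]^k$ converge weakly, as $R\to\infty$, to the ergodic component $\nu_z$.

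**Kronecker–Weyl.** Fix nonzero $b_1,\dots,b_n\in\mathbb R^d$. For $\mu_X^n$-almost every $(L_i)$, every forward orbit of the linear flow with velocity $(b_i)$ equidistributes in $\prod_i\mathbb R^d/L_i$. Indeed, with $L_i=\mathbb Z^dg_i$, this can fail only if $\sum_i k_i\cdot(b_ig_i^{-1})=0$ for some nonzero $(k_i)\in(\mathbb Z^d)^n$. Each such relation defines a null set in $G^n$.

## 2. Notation and three lemmas

Let $Z=Z_1\times\dots\times Z_N$, where each $Z_i$ is $X$ or $Y$. We call the product measure $\mu$ the Haar measure of $Z$. A *proper factor* of $Z$ is a space of lower dimension obtained by deleting some coordinates (not all), by replacing some affine lattices with their underlying lattices, or both. Let $\pi:Z\to X$ give the underlying lattice of the first coordinate.

The product of the corresponding groups $G$ or $G\ltimes\mathbb R^d$ acts transitively on $Z$ from the right, with discrete stabilizers. It contains $G$ diagonally. Its Lie algebra $\mathfrak h$ consists of the tuples
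$$W=(A_i,b_i)_{i\le N},\qquad A_i\in\mathfrak{sl}(d,\mathbb R),\quad b_i\in\mathbb R^d,\quad b_i=0\text{ if }Z_i=X.$$
We use the Euclidean norm of the entries. For $g\in G$ put $W^g=(g^{-1}A_ig,\ b_ig)_i$, so that
$$z\exp(W)\,g=zg\exp(W^g).\tag{1}$$
The subspace $\mathfrak h'=\{W:A_1=0\}$ is $G$-invariant.

Every compact $\Omega\subset Z$ has an *injectivity radius* $\eta>0$: the map $W\mapsto z\exp W$ is injective on $\{|W|<\eta\}$ for all $z\in\Omega$. For small $\delta>0$, the set
$$\Delta_\delta=\{(z,z\exp W):\ z\in Z,\ |W|<\delta\}$$
is an open neighbourhood of the diagonal in $Z\times Z$.

For $r>0$ and $s\in\mathbb R^{d-1}$ put
$$a_r=r^{-1/d}\operatorname{diag}(r,1,\dots,1),\qquad u(s)=\begin{pmatrix}1&s\\0&I\end{pmatrix},\qquad U=\{u(s)\}.$$
Then $a_ra_R=a_{rR}$ and $a_ru(s)=u(rs)a_r$. The map $s\mapsto W^{u(s)}$ is a polynomial of degree at most two. Direct computation shows that the $U$-fixed vectors in $\mathfrak h$ form the abelian subalgebra
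$$\mathfrak w=\Bigl\{W:\ A_i=\begin{pmatrix}0&s_i\\0&0\end{pmatrix}\text{ with }s_i\in\mathbb R^{d-1},\text{ and } b_i\perp e_1,\text{ for all }i\Bigr\}.$$
The map $W\mapsto W^{a_r}$ is diagonal in the entries, and its eigenvalues on $\mathfrak w$ are $r^{-1}$ or $r^{-1/d}$. Writing $\operatorname{pr}$ for the orthogonal projection onto $\mathfrak w$, we get
$$|W^{a_r}|\ge|\operatorname{pr}W|\quad(W\in\mathfrak h,\ r\le1),\qquad |W^{a_R}|\le R^{-1/d}|W|\quad(W\in\mathfrak w,\ R\ge1).\tag{2}$$

**Lemma 3** (distinct points are rarely close). *Let $z\ne z'$ be points of $Z$, let $\Omega\subset Z$ be compact, and let $V\subset\mathbb R^{d-1}$ be a ball. Write $g_s=u(s)a_r$. The Lebesgue measure of*
$$J=\{s\in V:\ zg_s\in\Omega,\ (zg_s,z'g_s)\in\Delta_\delta\}$$
*tends to $0$ as $\delta\to0$, uniformly in $0<r\le1$.*

*Proof.* There is a function $\kappa$, with $\kappa(\theta)\to0$ as $\theta\to0$, such that
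$$\bigl|\{t\in V':\ |P(t)|\le\theta\sup\nolimits_{V'}|P|\}\bigr|\le\kappa(\theta)\,|V'|\tag{3}$$
for every ball $V'$ and every nonzero $\mathfrak h$-valued polynomial $P$ of degree at most two. To see this, rescale so that $V'$ is the unit ball and the supremum is $1$. Such polynomials form a compact set, and each vanishes only on a null set.

Next, $\|W\|_V=\sup_{t\in V}|\operatorname{pr}W^{u(t)}|$ is a norm on $\mathfrak h$. Indeed, if it vanishes, then $\operatorname{pr}$ kills the span of all the $W^{u(t)}$. But $U$ acts on this span by commuting unipotent maps, so for $W\neq0$ the span contains a nonzero vector of $\mathfrak w$.

Since $z\neq z'$, we can therefore choose an injectivity radius $\eta$ for $\Omega$ such that $\|W\|_V>\eta$ whenever $z'=z\exp W$.

Let $\delta<\eta$ and $s\in J$. By (1), $z'=z\exp W$ for some $W$ with $|W^{g_s}|<\delta$. The polynomial $P(t)=W^{g_t}$ satisfies $z'g_t=zg_t\exp P(t)$, and $\sup_V|P|>\eta$ by (2). Let $V_s$ be the largest open ball centred at $s$ on which $|P|<\eta$. Its radius is at most $\operatorname{diam}V$, and $\sup_{V_s}|P|=\eta$. For $t\in J\cap V_s$, injectivity at $zg_t\in\Omega$ forces $|P(t)|<\delta$. Hence $|J\cap V_s|\le\kappa(\delta/\eta)|V_s|$ by (3).

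By Vitali's covering lemma, $J$ is covered by countably many balls $V_s$ whose concentric fifths are disjoint. These fifths lie in the concentric double of $V$. Thus $|J|\le10^{d-1}\kappa(\delta/\eta)|V|$. ∎

**Lemma 4.** *If $W\in\mathfrak w$ and $A_i\ne0$ for all $i$, then the flow $h_t=\exp(tW)$ on $(Z,\mu)$ is weakly mixing. In particular, $U$ acts ergodically on $(Z,\mu)$.*

*Proof.* Products of weakly mixing flows are weakly mixing, so we may take $N=1$. The linear part of $h_t$ is $u(ts)$ for some $s\ne0$. On $X$ the claim follows from Howe–Moore.

Let $f\in L^2(Y)$ be an eigenfunction. Since $(\mathcal L+b)h_t=\mathcal Lh_t+bu(ts)$, we have
$$\|f(\cdot+b)-f\|_2=\|f(\cdot+bu(ts))-f\|_2 .$$
Take $b=ce_1/t$ with $c\in\mathbb R$, and let $t\to\infty$. The left side tends to $0$, and $bu(ts)\to(0,cs)$. So $f$ is invariant under translation by $\mathbb R(0,s)$. By Kronecker–Weyl, $f$ depends only on the underlying lattice. It is then an eigenfunction on $X$, hence constant. ∎

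**Lemma 5** (one extra direction suffices). *Let $\sigma$ be a probability measure on $Z$ that projects to Haar measure on every proper factor. If $\sigma$ is invariant under the flow $h_t=\exp(tW)$ for some nonzero $W\in\mathfrak w\cap\mathfrak h'$, then $\sigma=\mu$.*

*Proof.* Suppose first that all $A_i$ vanish, so that $h_t$ acts by translations. For $F\in C_c(Z)$, let $\bar F$ be its average over all translations of the coordinates with $b_i\ne0$. Then $\bar F$ is a function on a proper factor. The space $X^N$ is also a proper factor, so by Kronecker–Weyl the time averages of $F$ converge to $\bar F$ at $\sigma$-almost every point. Thus $\sigma(F)=\sigma(\bar F)=\mu(\bar F)=\mu(F)$.

Otherwise write $Z=Z'\times Z''$, where $Z'$ collects the coordinates with $A_i\neq0$. Both are proper factors, because $A_1=0$. So the marginals of $\sigma$ are the Haar measures $\mu'$ and $\mu''$. On $(Z',\mu')$ the flow is weakly mixing, by Lemma 4. On $Z''$ it fixes the tuple $\mathbf L$ of underlying lattices and translates the torus (possibly a point) lying over $\mathbf L$.

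Condition $\sigma$ on $\mathbf L$. Almost every conditional measure $\sigma_{\mathbf L}$ is invariant, and has $Z'$-marginal $\mu'$ because $\mu'$ is ergodic. Each character of the torus is an eigenfunction of the flow. Its conditional expectation under $\sigma_{\mathbf L}$, given the $Z'$-coordinate, satisfies the same eigenvalue equation on $(Z',\mu')$, and so is constant. Hence $\sigma_{\mathbf L}$ is the product of $\mu'$ with a measure on $Z''$. Integrating over $\mathbf L$ gives $\sigma=\mu'\otimes\mu''=\mu$. ∎

## 3. Joint equidistribution

**Theorem 2.** *Let $M_1,\dots,M_N$ be pairwise incommensurable. Let $o\in Z$ have coordinates $o_i=(\mathbb Z^d+\alpha_i)M_i$, where $\alpha_i\in\mathbb Z^d$ if $Z_i=X$, and $\alpha_i\notin\mathbb Q^d$ if $Z_i=Y$. If $g\in G$ is random with absolutely continuous law, then the law of $oga_r$ converges weakly to $\mu$ as $r\to0$.*

### 3.1 Setting up the induction

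If $Z=X$, the law of $og$ has a density with respect to $\mu_X$, and the theorem follows from Howe–Moore. Apply this to each underlying lattice. Since the map $Z\to X^N$ is proper, we obtain for general $Z$:

> **(T)** For any absolutely continuous $g$ and any sequence $r_n\to0$, the laws of $oga_{r_n}$ are tight.

Now let $Z\ne X$, and assume by induction on dimension that the theorem holds for all proper factors. By $L^1$ approximation, we may assume that $g$ has a density in $C_c(G)$. Let $\nu$ be a weak limit of the laws of $oga_{r_n}$, where $r_n\to0$. We must show that $\nu=\mu$.

We have $oga_ru(s)=ogu(rs)a_r$, and the law of $gu(rs)$ tends to that of $g$ in total variation. So $\nu$ is $U$-invariant. By induction it projects to Haar measure on every proper factor. These Haar measures are $U$-ergodic by Lemma 4, so almost every ergodic component $\nu_z$ has the same projections.

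Let $\Lambda$ be the stabilizer of $o$ in $G$. It is a subgroup of $\Gamma=M_1^{-1}\mathrm{SL}(d,\mathbb Z)M_1$, the stabilizer of $\pi(o)$. We claim that
$$[\Gamma:\Lambda]=\infty.\tag{4}$$
If not, there is $n\ge1$ such that $\Lambda$ contains $M_1^{-1}(I+nE_{jk})M_1$ for all $j\neq k$, where the $E_{jk}$ are the matrix units. If $Z_1=Y$, this gives $n\alpha_1\in\mathbb Z^d$, a contradiction.

Otherwise $N\ge2$. With $M=M_2M_1^{-1}$, the matrix $ME_{jk}M^{-1}$ is then rational for $j\ne k$. It is also rational for $j=k$, since $E_{jj}=E_{jl}E_{lj}$. So every product of an entry of $M$ with an entry of $M^{-1}$ is rational. Thus $M$ is a multiple of a rational matrix, again a contradiction. This proves (4).

### 3.2 Close pairs over the same lattice

**Proposition 6.** *Let $E\subset Z$ be compact with $\nu(E)>0$, and let $\eta>0$. Then there are $z\in E$ and $W\in\mathfrak h'\setminus\mathfrak w$ with $|W|<\eta$ and $z\exp W\in E$.*

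*Proof.* Decrease $\eta$ so that it is an injectivity radius for $\pi(E)\subset X$. Shrink $E$, keeping it compact and of positive measure, so that $E\times E\subset\Delta_\eta$. Then every pair in
$$C=\{(z,z')\in E\times E:\ \pi z=\pi z'\}$$
has the form $(z,z\exp W)$ with $W\in\mathfrak h'$ and $|W|<\eta$. We must show that $W$ is not always in $\mathfrak w$. Put $\theta=\nu(E)/2$.

*Step 1: spread out the initial density.* Identify the orbit $O=oG$ with $\Lambda\backslash G$. The map $\pi:O\to X$ is a covering; write $O_L$ for its fibres. The $G$-invariant measure $m$ on $O$ given by
$$\int_O f\,dm=\int_X\sum_{z\in O_L}f(z)\,d\mu_X(L)$$
is infinite, by (4). So $L^2(O,m)$ has no nonzero invariant vector.

Let $\bar u$ be the transpose of a nontrivial element of $U$. Since $a_r^{-1}\bar ua_r\to I$, the law of $og\bar u^ja_{r_n}$ tends to $\nu$ for each fixed $j$. Let $\psi\in C_c(O)$ be the average of the densities of $og\bar u,\dots,og\bar u^k$. These are translates of one function, so Howe–Moore gives $\|\psi\|_2\to0$ as $k\to\infty$. For a large fixed $k$ we therefore have
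$$\|\psi\|_2<\theta,\qquad(\psi m)a_{r_n}\to\nu.\tag{5}$$
Choose a ball $V$ centred at $0$ such that $\|\psi(\cdot\,u(s))-\psi\|_1\le\theta$ for all $s\in V$.

*Step 2: Cauchy–Schwarz.* Define measures on $Z\times Z$ by
$$\rho=\int_X\ \sum_{\substack{z,z'\in O_L\\ z\ne z'}}\psi(z)\psi(z')\,\delta_{(z,z')}\ d\mu_X(L),\qquad
\rho_r=\frac1{|V|}\int_V\rho\,u(s)a_r\,ds,$$
where $G$ acts diagonally. The sums $\sum_{z\in O_L}\psi(z)$ are bounded, so both marginals of $\rho$ are at most a constant times $\psi m$. By (T), the measures $\rho_r$ are tight along any sequence $r\to0$. Pass to a subsequence with $\rho_{r_n}\to\rho_\infty$. The limit is carried by the closed set $\{\pi z=\pi z'\}$.

Let $F\in C_c(Z)$ satisfy $1_E\le F\le1$. For every $h\in G$,
$$\Bigl(\int_O\psi(z)F(zh)\,dm\Bigr)^2
\le\int_X\Bigl(\sum_{z\in O_L}\psi(z)F(zh)\Bigr)^2d\mu_X
\le\|\psi\|_2^2+\int F(zh)F(z'h)\,d\rho .$$
Take $h=u(s)a_{r_n}$ with $s\in V$. By (5) and the choice of $V$, the integral on the left is at least $\nu(F)-\theta-o(1)\ge\theta-o(1)$, uniformly in $s$. Average over $s$, let $n\to\infty$, and then let $F$ decrease to $1_E$. We obtain
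$$\rho_\infty(C)\ \ge\ c:=\theta^2-\|\psi\|_2^2\ >\ 0.$$

*Step 3: exclude $\mathfrak w$.* Suppose that $W\in\mathfrak w$ for every pair in $C$. Given a small $\delta>0$, (1) and (2) provide $R$ with $Ca_R\subset\Delta_\delta$. Since $\Delta_\delta$ is open and $\rho_{r_nR}\to\rho_\infty a_R$,
$$\liminf_{n\to\infty}\rho_{r_nR}(\Delta_\delta)\ge c.$$
Hence there are sequences $\delta_k\to0$ and $r_k'\to0$ with $\rho_{r'_k}(\Delta_{\delta_k})\ge c/2$. By tightness, some compact $\Omega\subset Z$ satisfies
$$\rho_{r_k'}\bigl(\Delta_{\delta_k}\cap(\Omega\times Z)\bigr)\ge c/4\qquad\text{for all }k.$$
But $\rho$ is a finite measure on pairs of *distinct* points. So the left side tends to $0$, by Lemma 3 and dominated convergence. This is a contradiction. ∎

### 3.3 Shearing

Let $Q=[0,1]^{d-1}$, and let $\nu_{z,R}$ be the law of $(s,zu(Rs))$ for $s$ uniform in $Q$. After rescaling coordinates, the ergodic theorem applies to each box $\prod_i[0,t_i]$ with rational $t_i\in(0,1]$. Therefore $\nu_{z,R}\to ds\otimes\nu_z$ as $R\to\infty$, for $\nu$-almost every $z$.

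Suppose that $\nu\ne\mu$. By Egorov's theorem there is a compact set $E$ with $\nu(E)>0$ such that:

* the convergence above is uniform on $E$, in a metric for weak convergence;
* for each $z\in E$, the measure $\nu_z$ projects to Haar measure on all proper factors, but $\nu_z\ne\mu$.

Each map $z\mapsto\nu_{z,R}$ is continuous, so uniform convergence gives
$$\nu_{z_n,R_n}\to ds\otimes\nu_z\qquad\text{whenever }z_n\to z\text{ in }E\text{ and }R_n\to\infty.\tag{6}$$

Proposition 6 gives points $z_n$ and $z_n'=z_n\exp W_n$ in $E$, with $W_n\in\mathfrak h'\setminus\mathfrak w$ and $W_n\to0$. We may assume that both sequences converge to a point $z\in E$. The polynomial $s\mapsto W_n^{u(s)}$ is nonconstant, so we can choose $R_n>0$ such that
$$P_n(s)=W_n^{u(R_ns)}\qquad\text{satisfies}\qquad\max_Q|P_n|=1.$$
Since $W_n\to0$, we have $R_n\to\infty$. The degrees are bounded, so along a subsequence $P_n$ converges to an $\mathfrak h'$-valued polynomial $P$, with $P(0)=0$ and $\max_Q|P|=1$. Its values lie in $\mathfrak w$, because
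$$P(s)^{u(t)}=\lim_nP_n(s+t/R_n)=P(s).$$

By (1),
$$z_n'u(R_ns)=z_nu(R_ns)\exp P_n(s).$$
Applying (6) to both $z_n$ and $z_n'$ shows that $ds\otimes\nu_z$ is invariant under $(s,y)\mapsto(s,y\exp P(s))$. So $\exp P(s)$ preserves $\nu_z$ for almost every $s\in Q$, and by continuity for every $s\in Q$.

The set of $W\in\mathfrak w\cap\mathfrak h'$ for which $\exp W$ preserves $\nu_z$ is a closed additive subgroup, because $\mathfrak w$ is abelian. It contains the connected set $P(Q)$, which is not a point. So it is not discrete, and therefore contains a line. Lemma 5 now gives $\nu_z=\mu$, contrary to the choice of $E$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Put $o_i=(\mathbb Z^d+\alpha_i)M_i$. Regard $o_j$ as a point of $X$ in case (B), and every other $o_i$ as a point of $Y$. Let $v$ have law $\lambda$.

**Step 1: from $G$ to the sphere.** Fix finitely many indices, giving a point $o\in Z$. Let $G_+=\{p\in G:e_1p\in\mathbb R_{>0}e_1\}$. Away from the exceptional point of $K$, the map $(v,p)\mapsto K(v)p$ is a diffeomorphism onto an open subset of $G$. So if $p\in G_+$ is independent of $v$ and has absolutely continuous law, Theorem 2 applies to $g=K(v)p$. Moreover,
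$$oga_r=oK(v)a_r\,(a_r^{-1}pa_r),\qquad|a_r^{-1}pa_r-I|\le|p-I|\quad(r\le1).$$
Take $p$ supported arbitrarily near $I$. Since functions in $C_c(Z)$ are uniformly continuous, the law of $oK(v)a_r$ tends to $\mu$.

The same holds when $\lambda$ is weighted by a positive continuous function, and for every finite set of indices. Hence $\bigl(v,(o_iK(v)a_r)_i\bigr)$ converges in law to $\bigl(v,(\mathcal L_i)_i\bigr)$, where the $\mathcal L_i$ are Haar distributed and all entries are independent. By Skorokhod's theorem, along any sequence $r\to0$ we may realize this as almost sure convergence. Write $v_r\to v$ for the velocities in this realization.

**Step 2: convergence of the centres.** Give the point $x_r(v_r)+(t,rw)K(v_r)^{-1}$ the coordinates $(t,w)\in\mathbb R\times\mathbb R^{d-1}$. In these coordinates the lattice $x+\epsilon(\mathbb Z^d+\omega_i)M_i$ becomes
$$o_iK(v_r)a_r-\bigl(r\,\beta(v_r)\cdot v_r,\ \zeta(v_r)\bigr),$$
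which converges almost surely to $\mathcal L_i-(0,\zeta(v))$.

In case (B), discard the point coming from $0\in o_j$, and its limit. By the assumption on $\beta$, the particle does not hit that scatterer. Given $v$, any fixed Lebesgue null set almost surely contains none of the remaining points of the limit lattices.

For almost every $v$, the line $x+\mathbb Rv$ meets each $\partial\mathcal G_i$ in at most two points. If the line meets $\mathcal G_i$, this follows from convexity. If it misses $\mathcal G_i$ but touches the boundary away from $x$, then $v$ or $-v$ lies on the boundary of the convex cone $\mathbb R_{>0}(\mathcal G_i-x)$. Such directions form a null set.

So almost surely no remaining point $(t,w)$ of the $i$th limit lattice has $x+tv\in\partial\mathcal G_i$. A lattice point whose coordinates tend to $(t,w)$ has physical position tending to $x+tv$. Bounded ranges of coordinates involve only finitely many grains. Therefore the remaining centres converge almost surely, point by point on bounded sets, to
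$$\Theta=\bigcup_i\bigl\{(t,w)\in\mathcal L_i-(0,\zeta(v)):\ x+tv\in\mathcal G_i\bigr\},$$
with the discarded point omitted. Since $\mu_Y$ is translation invariant, this proves [1, Theorems 5 and 6].

**Step 3: convergence of the first collision.** The scatterer centred at $(t,w)$ meets the line of flight exactly when $w\in B$. The line enters it at time $t-r\sqrt{1-|w|^2}$, where the outward normal $w_1$ satisfies
$$-w_1K(v_r)=\bigl(\sqrt{1-|w|^2},\ w\bigr).$$

Almost surely, no point of $\Theta$ has $t\in\{0,\xi_0,\xi_1\}$ or $w\in\partial B\cup\partial(\mathfrak U_\perp)$. Also no two points of $\Theta$ share a first coordinate. This is because different grains occupy disjoint ranges of $t$, and almost every lattice has no nonzero vector orthogonal to $e_1$.

Hence, almost surely, for all small $r$ the particle starts outside the scatterers, and the event in Theorem 1 occurs exactly when $\Theta$ has a first point lying in $[\xi_0,\xi_1)\times\mathfrak U_\perp$. By bounded convergence, it remains to compute the law of this first point given $v$.

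**Step 4: the density.** An affine lattice with law $\mu_Y$ is $L+y$, where $L$ has law $\mu_X$ and $y$ is uniform modulo $L$. Unfolding gives, for measurable $f\ge0$,
$$\int_Y\sum_{y\in\mathcal L}f(y,\mathcal L)\,d\mu_Y(\mathcal L)=\int_{\mathbb R^d}\int_Xf(y,L+y)\,d\mu_X(L)\,dy.$$
So the density of its first point at $(\xi,w)\in(0,\infty)\times B$ is the probability that $L$ misses $(-\xi,0)\times(B-w)$. Since $L=-L$, this equals $\Phi(\xi,w)$.

Given $v$, the contributions of different grains to $\Theta$ are independent. Suppose the $k$th grain on the ray carries an affine lattice with law $\mu_Y$. By translation invariance, it puts no point in $(\ell_k^-,\ell_k^+)\times B$ with probability $D(\ell_k)$, and its first point in that set has density $\Phi(\xi-\ell_k^-,w)$. For the initial grain in case (B), the corresponding quantities are $\Phi(\ell_1,\zeta(v))$ and $\Phi_0(\xi,w,\zeta(v))$, by definition.

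Multiply the probabilities of missing the first $k-1$ grains by the density in the $k$th. The result is $\Psi(v,\xi,w)$, which proves Theorem 1. ∎

**Identification of the kernels.** By Kronecker–Weyl, every translate of almost every lattice has a first point. Hence
$$D(\xi)=\int_\xi^\infty\!\!\int_B\Phi(t,w)\,dw\,dt,\qquad
\Phi(\xi,\zeta)=\int_\xi^\infty\!\!\int_B\Phi_0(t,w,\zeta)\,dw\,dt.$$
Theorem 1 for the single grain $\mathbb R^d$ shows that $\Phi$ and $\Phi_0$ are the limiting single-crystal densities. So $D$, $\Phi$ and $\Phi_0$ are the functions $D_\Phi$, $\Phi$ and $\Phi_{\mathbf 0}$ of [1].

**Free path lengths.** Taking $\mathfrak U$ to be the whole hemisphere gives
$$\lim_{r\to0}\lambda\{\tau_1\ge\xi\}=1-\int_{S^{d-1}}\int_0^\xi\int_B\Psi(v,t,w)\,dw\,dt\,d\lambda(v).$$
This is the content of [1, Theorems 1 and 2]. Their printed statements leave two necessary conditions implicit.

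1. The measure $\lambda$ cannot be arbitrary: for a point mass, the probability on the left takes only the values $0$ and $1$. The derivation in [1], like ours, assumes absolute continuity.
2. The right side is written there as a tail integral over $(\xi,\infty)$, which requires $\Psi$ to have total mass one. This holds if almost every ray spends infinite time in grains. Indeed, $1-D$ is nondecreasing, subadditive and tends to $1$, so $1-D(\ell)\ge c\min(\ell,1)$ for some $c>0$. The probability of missing every grain is then zero. The formula above also holds when particles can escape.
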